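\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\rm(\arabic*)}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\impl}{\ensuremath{\Rightarrow}}
\newcommand{\LP}{\Omega_{+}\inv P}
\newcommand{\LR}{\Omega_{+}\inv R}
\newcommand{\LT}{\tilde\Omega_{+}\inv P}
\newcommand{\fd}{$R_{0}$-finitely dominated}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Truncation and finite domination]{Truncation and finite
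  domination over strongly $\bZ$-graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $P$ be the non-negative part of a strongly $\bZ$-graded
  ring~$R$. By a theorem of \textsc{H\"uttemann}, a bounded complex of
  finitely generated free $P$-modules is finitely dominated over~$R_0$
  precisely when it becomes contractible over a certain
  non-commutative localisation of~$P$, or of~$R$, or over a
  \textsc{Novikov} ring. We give a short proof based on a single
  estimate, for the commutator of the differential with truncation of
  series. We also show that the two localisations always coincide.
\end{abstract}

\keywords{Finite domination, strongly graded ring, non-commutative
  localisation, Novikov homology, truncation}

\subjclass[2020]{16W50, 16S85, 18G35, 55U15}

\maketitle

\tableofcontents

\part*{Introduction}

\subsection*{Finite domination}

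A chain complex~$C$ of modules over a ring~$R_0$ is \textit{\fd} if
its identity map is homotopic to a composite of chain maps
$C \to F \to C$, with $F$ a bounded complex of finitely generated free
$R_0$-modules. One may equally well allow finitely generated
projective modules in~$F$, since adding complementary modules with
zero differential makes them free.

\subsection*{Non-commutative localisation}

For every set~$\Sigma$ of maps between finitely generated projective
modules over a ring~$K$ there is a ring homomorphism
$K \to \Sigma\inv K$ with the following property
\cite[Theorem~4.1]{Schofield}: the members of~$\Sigma$ become
isomorphisms over~$\Sigma\inv K$, and any ring homomorphism $K \to S$
over which they become isomorphisms factors uniquely
through~$\Sigma\inv K$. Apart from textbook algebra, this is the only
result we use without proof.

\subsection*{The localisation criteria}

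Let $R = \bigoplus_{k \in \bZ} R_k$ be a graded ring. Write
$P = \bigoplus_{k \geq 0} R_k$, and let $N$ be the \textsc{Novikov}
ring of formal sums $\sum_{k \leq u} x_k$, where $u \in \bZ$ and
$x_k \in R_k$. Let $\tilde\Omega_+$ consist of the square matrices
over~$P$ with constant term invertible over~$R_0$, and let $\Omega_+$
consist of the square matrices over~$R$ which are invertible
over~$N$. The latter set gives rise to localisations of both $P$
and~$R$, see Definition~\ref{def:Fredholm}. The subject of this note
is the main result of~\cite{H}:

\begin{theorem*}[\textsc{H\"uttemann}]
  Let $C$ be a bounded complex of finitely generated free $P$-modules.
  \begin{itemize}
  \item[\rm(A)] The complex $C \otimes_P R_0$ is contractible if and
    only if $C \otimes_P \LT$ is.
  \item[\rm(B)] Suppose that $R$ is strongly graded, and let $S$ be
    any one of the rings $\LP$, $\LR$ and~$N$. Then $C$ is \fd{} if
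    and only if $C \otimes_P S$ is contractible.
  \end{itemize}
\end{theorem*}

For a polynomial ring $P = R_0[t]$ the localisation criteria are due
to \textsc{Ranicki} \cite[Propositions~10.13 and~10.11]{Ranicki}.

\subsection*{Content of the paper}

The difficulty lies in~(B). The proof in~\cite{H} treats the
ring~$N$ first. In one direction it builds a canonical resolution,
replaces $C$ by an algebraic half-torus, applies the \textsc{Mather}
trick, identifies the result with a truncated totalisation of a double
complex using~\cite{HS}, and invokes a vanishing theorem
from~\cite{Hdouble}. In the other direction it uses an auxiliary
complex over a power series ring and a splitting in the derived
category. The statements about localisations are deduced afterwards.

We need none of these constructions. Let $\tr \colon N \to P$ delete
the terms of negative degree. The proof rests on the observation that
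\textit{the commutator of\/ $\tr$ with the differential takes values
  of bounded degree}. This is used twice. It shows that a truncated
contraction of $C \otimes_P N$ is a finite domination of~$C$. It also
shows that, for finitely dominated~$C$, an approximate cycle of
$C \otimes_P R$ is an approximate boundary; a finite induction then
produces an approximate contraction, which is what the localisations
require. All of~(B) thus comes from one cycle of implications, given
in~\S\ref{sec:main}.

We also derive the accompanying results of~\cite{H} on projective
complexes, \textsc{Fredholm} matrices and universal properties.
Finally, we show that $\LP \cong \LR$ for every strongly graded ring.
In \cite[\S10]{H} this is proved when $R$ has a homogeneous unit of
positive degree.

\subsection*{Relation with earlier work}

Over group rings, approximate contractions and their construction by
induction on the chain level are due to \textsc{Bieri} and
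\textsc{Renz} \cite[Theorem~C]{BR}. See also \textsc{Farber},
\textsc{Geoghegan} and \textsc{Sch\"utz} \cite[Appendix]{FGS} for
chain complexes, and \textsc{Fisher} \cite[Theorem~5.3]{Fisher1} for
general coefficients. Our induction is theirs, with a partition of
unity in place of translation by a group element. The link with
finiteness is made in~\cite{FGS} through homological criteria in the
manner of \textsc{Brown}~\cite{Brown}; here the commutator estimate
does this work. Truncating an inverse to obtain an inverse modulo
operators of finite rank is a classical device in the theory of
\textsc{Toeplitz} operators.

\textsc{Fisher}~\cite{Fisher2} has given a short proof of the related
two-sided criterion over twisted \textsc{Laurent} polynomial rings. It
relies on \textsc{Brown}'s criterion and on both \textsc{Novikov}
completions at once, and does not address~(B).

The passage from an approximate contraction to the localisation is
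taken from \cite[\S10]{H}. The proof of~(A) in \cite[\S5]{H} is already
short; we include it, essentially unchanged, for completeness.

\subsection*{Organisation of the paper}

Part~1 fixes notation and records three elementary facts. Part~2
deals with~(A), and Part~3 with~(B) and its consequences.

\subsection*{Conventions}

Rings and their homomorphisms are unital, and modules are right
modules. Elements of free modules are columns, on which matrices act
from the left. The word \textit{degree} refers to the grading of~$R$,
and \textit{level} to the index in a chain complex.

\part{Truncation, strongly graded rings, and null homotopies}

\section{Degrees and truncation}

Let $R$ be a $\bZ$-graded ring, and put
$R_{\geq q} = \bigoplus_{k \geq q} R_k$. In the notation of~\cite{H}
we have $P = R_*[t]$, $R_{\geq q} = t^q R_*[t]$ and
$N = R_*(\!(t\inv)\!)$.

For $x = \sum_k x_k \in N$ let $\deg x$ be the largest~$k$ with
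$x_k \neq 0$, and set $\deg 0 = -\infty$. The degree of a matrix or
column is the largest degree of an entry ($-\infty$ if there are no
entries). Clearly
\[
  \deg (X+Y) \leq \max (\deg X, \deg Y)
  \quad \text{and} \quad
  \deg (XY) \leq \deg X + \deg Y \ .
\]
If $\Psi$ is a square matrix with $\deg \Psi < 0$, then $1 - \Psi$ is
invertible over~$N$, with inverse $\sum_{i \geq 0} \Psi^i$.

The truncation map $\tr \colon N \to P$,
$\sum_k x_k \mapsto \sum_{k \geq 0} x_k$, is $R_0$-linear. We apply it
to columns entry by entry.

\begin{lemma}
  \label{lem:commutator}
  Let $d$ be a matrix over~$P$ with $\deg d \leq m$. For every
  column~$w$ over~$N$ of matching size,
  \[
    \deg \big( \tr (dw) - d \tr (w) \big) < m \ .
  \]
\end{lemma}

\begin{proof}
  The column $d \tr(w)$ has entries in~$P$, so the difference equals
  $\tr \big( d (w - \tr w) \big)$. Now use $\deg (w - \tr w) < 0$.
\end{proof}

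\section{Strongly graded rings}

The ring~$R$ is \textit{strongly graded} (\textsc{Dade}~\cite{Dade})
if for each $q \in \bZ$ there is a finite sum
$1 = \sum_j \alpha_j \beta_j$ with $\alpha_j \in R_q$ and
$\beta_j \in R_{-q}$. Such a sum is a \textit{partition of unity of
  type~$(q,-q)$}. The following facts are standard.

\begin{lemma}
  \label{lem:strong}
  Let $R$ be strongly graded, and let $q \in \bZ$.
  \begin{enumerate}
  \item The module $R_q$ is finitely generated projective over~$R_0$,
    and $R_{\geq q}$ is finitely generated projective over~$P$.
  \item For any ring homomorphism $f \colon R \to S$, the map
    $R_{\geq q} \otimes_P S \to S$, $x \otimes y \mapsto f(x) y$, is
    bijective.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a partition of unity of type~$(q,-q)$. The maps
  $x \mapsto \beta_j x$ send $R_q$ to~$R_0$ and $R_{\geq q}$ to~$P$,
  and $x = \sum_j \alpha_j (\beta_j x)$. So (1) follows from the dual
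  basis lemma, and $y \mapsto \sum_j \alpha_j \otimes f(\beta_j) y$ is
  inverse to the map in~(2).
\end{proof}

\begin{definition}
  \label{def:Fredholm}
  Let $R$ be strongly graded. The members of~$\Omega_+$, that is, the
  square matrices over~$R$ which are invertible over~$N$, are called
  \textsc{Fredholm} \textit{matrices}. A $k \times k$-matrix~$A$ with
  entries in~$R_{\geq q}$ defines a map of finitely generated
  projective $P$-modules
  \[
    A^{[q]} \colon P^k \longrightarrow (R_{\geq q})^k \ , \quad
    x \mapsto Ax \ .
  \]
  We write $\alpha \colon P \to \LP$ for the localisation at all
  maps~$A^{[q]}$ with $A \in \Omega_+$, and $\gamma \colon R \to \LR$
  for the localisation at all matrices $A \in \Omega_+$.
\end{definition}

These are the localisations of \cite[\S10]{H}, where $A^{[q]}$ is
called $\mu(A,-q)$. By Lemma~\ref{lem:strong}~(2), for any ring
homomorphism $f \colon R \to S$,
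\begin{equation}
  \label{eq:base-change}
  A^{[q]} \otimes_P S \text{ is bijective}
  \quad \Longleftrightarrow \quad
  f(A) \text{ is invertible.}
\end{equation}
Taking $f = \gamma$ we see that $\gamma|_P = \delta\alpha$ for a unique
ring homomorphism~$\delta$. As the inclusion $R \subseteq N$ factors
through~$\gamma$, the inclusion $P \subseteq N$ factors as
\begin{equation}
  \label{eq:factor}
  P \xrightarrow{\ \alpha\ } \LP \xrightarrow{\ \delta\ } \LR
  \longrightarrow N \ .
\end{equation}

\section{Null homotopies}

Contractibility is preserved by extension of scalars. To establish it
in the first place we use the following familiar observation,
cf.~\cite[\S3]{H}.

\begin{lemma}
  \label{lem:null}
  Let $E \colon C \to C'$ be a null-homotopic map of complexes of
  $K$-modules, and let $K \to S$ be a ring homomorphism. If
  $E \otimes_K S$ is bijective in every level, then $C \otimes_K S$ is
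  contractible.
\end{lemma}

\begin{proof}
  Its identity map $(E \otimes S)\inv \circ (E \otimes S)$ is
  null-homotopic.
\end{proof}

\part{$\bN$-graded rings and contractibility}

\section{Contractibility over~$R_0$}

In this section $P$ is any $\bN$-graded ring, and
$\hat P = \prod_{k \geq 0} R_k$ is its ring of formal power series.
Taking constant terms gives ring homomorphisms $P \to \hat P \to R_0$.

\begin{theorem}
  \label{thm:A}
  For a bounded complex~$C$ of finitely generated free $P$-modules the
  following are equivalent:
  \begin{enumerate}
  \item $C \otimes_P R_0$ is contractible.
  \item $C \otimes_P \hat P$ is contractible.
  \item $C \otimes_P \LT$ is contractible.
  \item The natural map $C \otimes_P R_{\geq 1} \to C$ is a
    quasi-isomorphism.
  \end{enumerate}
  Moreover, a ring homomorphism $P \to S$ which makes all such
  complexes contractible factors uniquely through~$\LT$.
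\end{theorem}

\begin{proof}
  Matrices in~$\tilde\Omega_+$ are invertible over~$\hat P$ by the
  geometric series. The resulting maps $P \to \LT \to \hat P \to R_0$
  give (3)~\impl~(2)~\impl~(1).

  Assume~(1). Choose bases for~$C$, write a contraction of
  $C \otimes_P R_0$ as a family~$s$ of matrices over~$R_0$, and regard
  these as matrices over~$P$. In each level the chain map
  $ds + sd \colon C \to C$ has constant term~$1$, so it lies
  in~$\tilde\Omega_+$. Lemma~\ref{lem:null} yields~(3).

  The map in~(4) is injective with cokernel $C \otimes_P R_0$. This
  bounded complex of free $R_0$-modules is acyclic if and only if it
  is contractible, so (4) is equivalent to~(1).

  Finally, any $A \in \tilde\Omega_+$ is a two-term complex
  satisfying~(1). If this complex becomes contractible over~$S$, then
  $A$ becomes invertible over~$S$. This proves the last assertion.
\end{proof}

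\part{Finite domination}

\textit{From now on $R$ is strongly graded.}

\section{Detecting finite domination}
\label{sec:main}

Let $C$ be a bounded complex of finitely generated free $P$-modules.
After re-indexing and choosing bases we may suppose that
$C_n = P^{r_n}$, with $r_n = 0$ unless $0 \leq n \leq \ell$. Fix
$m \geq 0$ such that all matrices of the differential~$d$ have degree
at most~$m$. The same matrices are the differentials of the complexes
\[
  C \ \subseteq \ C \otimes_P R \ \subseteq \ C \otimes_P N \ .
\]
For $u \in \bZ$, the elements of~$C_n$ of degree less than~$u$ form
the $R_0$-module $C_n^{<u} = \bigoplus_{0 \leq k < u} (R_k)^{r_n}$,
which is finitely generated projective by Lemma~\ref{lem:strong}~(1).

\begin{lemma}[Approximate cycles are approximate boundaries]
  \label{lem:approx}
  If $C$ is \fd, there is an integer $b \geq 0$ with the following
  property. Whenever $z \in R^{r_n}$ and $a \in \bZ$ satisfy
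  $\deg (dz) < a$, there exists $y \in R^{r_{n+1}}$ with
  $\deg (z - dy) < a + b$.
\end{lemma}

\begin{proof}
  By hypothesis $\id_C = \varphi + dh + hd$, where $\varphi$ and~$h$
  are $R_0$-linear and $\varphi$ factors through a complex of finitely
  generated $R_0$-modules. Degrees are bounded above on any finitely
  generated $R_0$-submodule of~$C_n$, and $C$ is bounded. So we can
  choose $b \geq 0$ such that, for all~$n$, every element
  of~$\varphi(C_n)$ and of~$h(C_n^{<m})$ has degree less than~$b$.

  Suppose first that $a = 0$, and put $x = \tr z \in C_n$. Since
  $\tr (dz) = 0$, Lemma~\ref{lem:commutator} gives $\deg (dx) < m$.
  With $y = hx$ we have
  \[
    z - dy = (z - x) + \varphi x + h(dx) \ ,
  \]
  and all three summands have degree less than~$b$.

  For general~$a$, take a partition of unity
  $1 = \sum_j \alpha_j \beta_j$ of type~$(-a,a)$. As
  $d(z\alpha_j) = (dz) \alpha_j$ has negative degree, the first case
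  provides~$y_j$ with $\deg (z\alpha_j - dy_j) < b$. Put
  $y = \sum_j y_j \beta_j$. Then
  $z - dy = \sum_j (z\alpha_j - dy_j) \beta_j$ has degree less
  than~$a+b$.
\end{proof}

\begin{theorem}
  \label{thm:B}
  Let $R$ be strongly graded. For a bounded complex~$C$ of finitely
  generated free $P$-modules, with bases chosen as above, the
  following are equivalent:
  \begin{enumerate}
  \item $C$ is \fd.
  \item $C$ has an \emph{approximate contraction}: there are matrices
    $s_n \colon R^{r_n} \to R^{r_{n+1}}$ such that
    $\Psi_n = 1 - d s_n - s_{n-1} d$ has negative degree for all~$n$.
  \item $C \otimes_P \LP$ is contractible.
  \item $C \otimes_P \LR$ is contractible.
  \item $C \otimes_P N$ is contractible.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) \impl~(2): Take $b$ from Lemma~\ref{lem:approx}, and put
  $a_n = (n - \ell)(b+m)$, so that $a_n \leq 0$ for $n \leq \ell$. We
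  construct~$s_n$ with $\deg \Psi_n < a_n$ by induction on~$n$. There
  is nothing to do for $n < 0$ or $n > \ell$. For a basis vector~$e$
  of~$C_n$ let $z = e - s_{n-1} d e$. Since $d^2 = 0$ we have
  \[
    dz = \Psi_{n-1} d e \ , \quad \text{whence} \quad
    \deg (dz) < a_{n-1} + m \ .
  \]
  The Lemma gives~$y$ with $\deg (z - dy) < a_{n-1} + m + b = a_n$.
  Define $s_n e = y$; then $\Psi_n e = z - dy$ has the required
  degree.

  \smallskip

  (2) \impl~(3): The matrices $E_n = d s_n + s_{n-1} d = 1 - \Psi_n$
  are invertible over~$N$, so they lie in~$\Omega_+$. Choose~$q$ such
  that all the~$s_n$ have entries in~$R_{\geq q}$. The modules
  $C'_n = (R_{\geq q})^{r_n}$ form a subcomplex of $C \otimes_P R$,
  and $s_n$ restricts to a $P$-linear map $C_n \to C'_{n+1}$. Thus
  $ds + sd \colon C \to C'$ is a null-homotopic chain map. Its
  components~$E_n^{[q]}$ become bijective over~$\LP$ by definition,
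  and Lemma~\ref{lem:null} applies.

  \smallskip

  (3) \impl~(4) \impl~(5): Extend scalars along~\eqref{eq:factor}.

  \smallskip

  (5) \impl~(1): Let $\sigma$ be a contraction of $C \otimes_P N$, and
  define $R_0$-linear maps $h \colon C_n \to C_{n+1}$ by
  $hx = \tr (\sigma x)$. For $x \in C_n$, truncating the equation
  $x = d\sigma x + \sigma d x$ gives $x = \tr (d \sigma x) + hdx$. So
  the chain map $\varphi = \id - dh - hd$ satisfies
  \[
    \varphi x = \tr (d \sigma x) - d \tr (\sigma x) \ ,
  \]
  and $\varphi (C_n) \subseteq C_n^{<m}$ by
  Lemma~\ref{lem:commutator}. Since $d$ raises degrees by at most~$m$,
  the modules $F_n = C_n^{<(\ell - n + 1) m}$ form a subcomplex
  of~$C$. It is bounded, consists of finitely generated projective
  $R_0$-modules, and contains the image of~$\varphi$. As $\varphi$ is
  homotopic to the identity, $C$ is \fd.
\end{proof}

This completes the proof of~(B). Freeness is inessential:

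\begin{corollary}
  \label{cor:projective}
  Conditions {\rm(1)}, {\rm(3)}, {\rm(4)} and~{\rm(5)} of
  Theorem~\ref{thm:B} are equivalent for every bounded complex~$C$ of
  finitely generated projective $P$-modules.
\end{corollary}

\begin{proof}
  Choose a bounded complex~$B$ with zero differential such that each
  $C_n \oplus B_n$ is finitely generated free. With $C[1]$ denoting
  the shift of~$C$, the complex
  \begin{equation}
    \label{eq:sharp}
    C^\sharp = C \oplus C[1] \oplus \cone (\id_B)
  \end{equation}
  is bounded, consists of finitely generated free modules, and is
  homotopy equivalent to $C \oplus C[1]$. Each of the four conditions
  is preserved by homotopy equivalences, shifts, finite direct sums
  and direct summands. It therefore holds for~$C$ if and only if it
  holds for~$C^\sharp$.
\end{proof}

\section{\textsc{Fredholm} matrices and their localisations}

We first recover the other descriptions of~$\Omega_+$ given in
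\cite[\S9]{H}.

\begin{proposition}
  \label{prop:Fredholm}
  For a $k \times k$-matrix~$A$ with entries in~$R_{\geq q}$ the
  following are equivalent:
  \begin{enumerate}
  \item $A$ is a \textsc{Fredholm} matrix.
  \item The two-term complex~$A^{[q]}$ is \fd.
  \item The map~$A^{[q]}$ is injective, with cokernel finitely
    generated projective over~$R_0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Conditions (1) and~(2) are equivalent by
  Corollary~\ref{cor:projective} and~\eqref{eq:base-change}. If (3)
  holds, the complex is $R_0$-homotopy equivalent to the cokernel,
  which gives~(2).

  Assume~(1). Then $\rho(x) = \tr (A\inv x)$ is an $R_0$-linear left
  inverse of~$A^{[q]}$. So $A^{[q]}$ is injective, and its cokernel is
  isomorphic to a direct summand of the projective
  $R_0$-module~$(R_{\geq q})^k$. Every $x \in (R_{\geq q})^k$ has the
  same class in the cokernel as
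  $x - A \rho(x) = A \big( A\inv x - \tr (A\inv x) \big)$, which has
  degree at most~$\deg A$. Hence the cokernel is a quotient of the
  finitely generated module
  $\bigoplus_{q \leq i \leq \deg A} (R_i)^k$.
\end{proof}

\begin{theorem}[Universal properties]
  Let $f \colon P \to S$ be a ring homomorphism such that
  $C \otimes_P S$ is contractible for every \fd{} bounded complex~$C$
  of finitely generated free $P$-modules. Then $f$ factors uniquely
  through~$\LP$. Likewise, a ring homomorphism $R \to S$ whose
  restriction to~$P$ has this property factors uniquely through~$\LR$.
\end{theorem}

\begin{proof}
  Let $C$ be the two-term complex~$A^{[q]}$, where $A \in \Omega_+$.
  By Proposition~\ref{prop:Fredholm} it is \fd, and hence so is the
  free complex~$C^\sharp$ of~\eqref{eq:sharp}. Thus
  $C^\sharp \otimes_P S$ and its direct summand $C \otimes_P S$ are
  contractible, which means that $A^{[q]} \otimes_P S$ is bijective.
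  This proves the first claim, and the second follows
  by~\eqref{eq:base-change}.
\end{proof}

It remains to compare the two localisations.

\begin{proposition}
  For every strongly $\bZ$-graded ring~$R$, the map
  $\delta \colon \LP \to \LR$ is an isomorphism.
\end{proposition}

\begin{proof}
  Write $L = \LP$. For $q \leq 0$ the inclusion $P \to R_{\geq q}$ is
  the map~$1^{[q]}$ associated with the \textsc{Fredholm}
  matrix~$(1)$, so it becomes bijective over~$L$. Passing to the
  direct limit, we find that $L \to R \otimes_P L$,
  $y \mapsto 1 \otimes y$, is bijective. We can therefore define
  $\iota \colon R \to L$ by
  \begin{equation}
    \label{eq:iota}
    x \otimes 1 = 1 \otimes \iota(x) \ .
  \end{equation}
  This map is additive and extends~$\alpha$. It is multiplicative
  because
  \[
    xx' \otimes 1 = x \cdot \big( 1 \otimes \iota(x') \big)
    = (x \otimes 1) \cdot \iota(x')
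    = 1 \otimes \iota(x) \iota(x') \ .
  \]
  Applying the map $R \otimes_P L \to \LR$,
  $x \otimes y \mapsto \gamma(x) \delta(y)$, to~\eqref{eq:iota} shows
  that $\gamma = \delta\iota$.

  By~\eqref{eq:base-change}, the homomorphism~$\iota$ inverts all
  \textsc{Fredholm} matrices, so $\iota = \varepsilon\gamma$ for some
  $\varepsilon \colon \LR \to L$. Now
  $\varepsilon\delta\alpha = \iota|_P = \alpha$ and
  $\delta\varepsilon\gamma = \delta\iota = \gamma$. By uniqueness of
  factorisations through a localisation, $\varepsilon$ is inverse
  to~$\delta$.
\end{proof}

\end{document}
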